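\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wt}{\mathrm{wt}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\begin{document}
\title{Constraint-Free Majorana Fermions for Large Spin\,?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{center}
{\large\sc abstract}
\end{center}
Spins $1/2$ and $3/2$ are the only ones that can be written as bilinears
in Majorana fermions without a constraint. One may hope to reach large
spins by admitting quartic or higher terms. We show that polynomials of
any fixed degree represent only finitely many spins, however many fermions
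are used, and even if a fixed number of unphysical sectors is tolerated.
The same holds for every semisimple Lie algebra. The reason is that the
traces of Clifford projectors of bounded degree form a finite set. If one
spin component is kept bilinear we find the exact answer: an even degree
$d$ suffices for spin $s$ if and only if $2s+1$ divides $2^d$.
\newpage
\noindent
A fermionic description of a quantum magnet normally comes with a
constraint. For spin $1/2$ one writes \cite{A}
\be
S^a=\tfrac12 f^\dagger_\alpha\sigma^a_{\alpha\beta}f_\beta,
\qquad f^\dagger_\alpha f_\alpha=1,
\ee
where the second equation removes two states of spin zero. The
representation by three Majorana fermions \cite{Ma,T},
\be
S^a=-\tfrac{i}{4}\,\varepsilon_{abc}\gamma_b\gamma_c,
\qquad \{\gamma_a,\gamma_b\}=2\delta_{ab},
\label{three}
\ee
needs no such condition, because $\mathbf{S}^2=3/4$ identically. Moroz
\cite{Mo} showed that it is nevertheless reducible: the eight-dimensional
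Clifford algebra splits into four doublets. The corresponding redundancy
on a lattice was studied in \cite{SS}.

Which other spins have a representation of this kind? Schaden and Reuther
\cite{SR} classified the bilinear representations and found that only
$s=1/2$ and $s=3/2$ are free of unphysical states. For semisimple Lie
algebras the bilinear problem was treated by Panyushev \cite{P}. Beyond
bilinears, Meier, Waltner, Braun and Guhr \cite{MW}, extending \cite{D},
expressed every spin with $2s+1=2^k$ through $k$ complex fermions. Their
polynomials mix even and odd terms and have degree up to $2k-1$. These
results leave it open whether the degree has to grow at all. Since
reducibility is harmless, one could try to keep the degree fixed at the
price of more fermions. We shall prove that this is impossible.

Let $\Cl_n$ be the complex Clifford algebra with Hermitian generators
$\gamma_1,\dots,\gamma_n$, normalized as in (\ref{three}). The
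{\em degree} of an element is the greatest length of a monomial in its
expansion in ordered products of distinct generators. The coefficient of
the empty monomial is denoted by $\tau$. It equals $2^{-n}$ times the
trace of left multiplication, so $\tau(xy)=\tau(yx)$. A {\em Majorana
representation} is a triple of even elements $S^a\in\Cl_n$ with
\be
[S^a,S^b]=i\varepsilon^{abc}S^c .
\ee
Evenness makes spins on different sites commute. As in \cite{Mo}, we let
the $S^a$ act on $\Cl_n$ from the left. The distinct spins which occur are
the {\em sectors}, and the representation is {\em constraint-free} if
there is only one. Our main result is the following.

\medskip\noindent
(I) {\em For all $d$ and $m$ there is a number $s_0(d,m)$, independent of
$n$, such that a Majorana representation of degree at most $d$ with at
most $m$ sectors contains no spin greater than $s_0(d,m)$. More generally,
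for any fixed semisimple Lie algebra in place of $su(2)$, only finitely
many irreducible representations occur under these conditions.}

\medskip\noindent
Hermiticity is not assumed here. We derive (I) from a statement about
projectors. For a matrix $P$ over $\Cl_n$ put $t(P)=\sum_j\tau(P_{jj})$.

\medskip\noindent
(II) {\em Fix $d$ and $r$. Let $n$ be arbitrary, and let $P=P^2$ run over
the $r\times r$ matrices whose entries are even elements of $\Cl_n$ of
degree at most $d$. Then $t(P)$ takes only finitely many values.}

\medskip\noindent
In (\ref{three}) and in the representations of \cite{SR,MW} the component
$S^3$ is bilinear, so that the Zeeman term describes free fermions. For
this class we obtain the complete list of spins in every degree.

\medskip\noindent
(III) {\em Let $d\geq2$ be even and $s>0$. A Hermitian constraint-free
representation of spin $s$, of degree at most $d$ and with $S^3$ of degree
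two, exists if and only if $2s+1=2^k$ with $k\leq d$. It can be built from
$2k+3$ Majorana fermions, and from $2k+1$ if $k\leq4$.}

\medskip
We begin by counting states. In a constraint-free representation $\Cl_n$
is a direct sum of copies of spin $s$. Hence $2s+1=2^k$, and there are
$2^{n-k}$ copies, which for $n=3$, $k=1$ is the result of \cite{Mo}. The
$S^a$ then generate a matrix algebra of dimension $4^k$ inside the even
subalgebra, so $n\geq2k+1$.

A finer count shows that (II) implies (I). Let $s$ be one of at most $m$
sectors. The projector onto it,
\be
\Pi=\prod_{s'\neq s}\frac{\mathbf{S}^2-s'(s'+1)}{s(s+1)-s'(s'+1)},
\ee
has degree at most $2d(m-1)$, and $t(\Pi)>0$. Couple an auxiliary spin
$1/2$ to this sector. The projector onto total spin $s+\frac12$ is the
$2\times2$ matrix
\be
P=\Pi\,\frac{\sigma^aS^a+s+1}{2s+1},
\qquad\mbox{and}\qquad
\frac{t(P)}{t(\Pi)}=\frac{2s+2}{2s+1}.
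\label{ratio}
\ee
Its degree is at most $d(2m-1)$. By (II) the ratio takes finitely many
values, and therefore so does $s$.

For a semisimple Lie algebra, let the sector be $V_\lambda$ and take
$V_\rho$ as the auxiliary space, $\rho$ being half the sum of the positive
roots. A fixed finite set of Casimir operators separates all
finite-dimensional irreducible representations, and $V_\rho\otimes
V_\lambda$ has at most $\dim V_\rho$ components. The same interpolation
thus gives $\Pi$, and the projector $P$ onto the top component
$V_{\lambda+\rho}$, in degrees bounded independently of $\lambda$. By
Weyl's dimension formula,
\be
\frac{t(P)}{t(\Pi)}=\frac{\dim V_{\lambda+\rho}}{\dim V_\lambda}
=\prod_{\alpha>0}\left(1+\frac{(\rho,\alpha)}{(\lambda+\rho,\alpha)}\right).
\ee
This is strictly decreasing in each Dynkin label of $\lambda$. An infinite
set of highest weights contains an infinite sequence of distinct weights
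along which no label decreases. It would therefore give infinitely many
ratios, contrary to (II).

\medskip
We turn to the proof of (II). For commuting two-valued variables a
projector of bounded degree depends on boundedly many of them \cite{NS}.
For fermions this is false, as the quartic projector
$\frac12(1+q^{-1/2}\sum_{j=1}^q\gamma_0\gamma_j\gamma_j'\gamma_j'')$ on
$3q+1$ generators shows. Instead we pass to the limit of infinitely many
fermions by the ultraproduct method of Erman, Sam and Snowden \cite{ESS}.
In that limit we prove a substitute for Quillen's theorem \cite{Q} that
finitely generated projective modules over a filtered deformation of a
polynomial ring are stably free.

Suppose that (II) fails. Take $d=2p$, and choose projectors $P_\nu$ over
$\Cl_{n_\nu}$, $\nu=1,2,\dots$, with {\em pairwise different} traces
$t_\nu$. Let $R_\nu$ be generated by $n_\nu$ elements $\gamma_a$ and a
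central element $h$, with
\be
\{\gamma_a,\gamma_b\}=2h\,\delta_{ab},\qquad \wt\gamma_a=1,\quad \wt h=2 .
\ee
This algebra is graded by the weight $\wt$. The ordered monomials are a
basis over $\mathbb{C}[h]$, and $R_\nu/hR_\nu$ is the exterior algebra.
Setting $h=1$ identifies the part of weight $2j$ with the even Clifford
elements of degree at most $2j$. Thus $P_\nu$ becomes a matrix $E_\nu$ of
weight $2p$ with $E_\nu^2=h^pE_\nu$.

Fix a non-principal ultrafilter on the set of indices $\nu$, and identify
two sequences if they agree on a member of it. Sequences of complex
numbers then form a field $K$ of characteristic zero. Sequences
$x_\nu\in R_\nu$ of a common weight $w$ form a vector space over $K$, and
the direct sum of these spaces over $w\geq0$ is a graded algebra $R$. Its
part of weight zero is $K$. The element $h$ is central and is not a zero
divisor. The coefficient of the empty monomial gives a $K[h]$-linear trace
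$\tau:R\to K[h]$. The $E_\nu$ define one matrix $E$ over $R$ with
\be
E^2=h^pE,\qquad \tau(\tr E)=t\,h^p,\qquad t=(t_\nu)\in K .
\label{E}
\ee
We shall show that {\em $t$ is an ordinary rational number}. Infinitely
many $t_\nu$ are then equal, which is the required contradiction.

The first step concerns the quotient $G=R/hR$. It is supercommutative,
the parity being that of the weight. Let $G_+$ be its part of positive
weight, and choose homogeneous elements forming a basis of $G_+/G_+^2$. We
claim that {\em $G$ is the free supercommutative algebra on these
elements}. The argument is that of \cite{ESS} with signs inserted. We use
the odd derivations $\partial$ of $G$ of weight $-1$. No nonzero
homogeneous $x\in G_+$ is killed by all of them, because one can
differentiate each nonzero $x_\nu$ with respect to a Grassmann variable
that it contains.

The map $\pi$ from the free algebra to $G$ is onto, by induction on the
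weight. Suppose that its kernel contains a nonzero homogeneous $f$, and
take $f$ of least weight. Each $\partial$ lifts to a derivation
$\tilde\partial$ of the free algebra of weight $-1$, and $\tilde\partial
f=0$ by minimality. Let $x$ be a generator of greatest weight in $f$, and
write
\be
f=\sum_{j=0}^q f_jx^j,\qquad f_q\neq0,\quad q\geq1,
\ee
where the $f_j$ do not contain $x$, and $q=1$ if $x$ is odd. By the choice
of $x$, neither $\tilde\partial x$ nor any $\tilde\partial f_j$ contains
$x$. The coefficient of $x^q$ in $\tilde\partial f$ gives $\tilde\partial
f_q=0$ for every $\partial$. Since $\pi(f_q)\neq0$ by minimality, $f_q$
has weight zero, and we may take $f_q=1$. The coefficient of $x^{q-1}$ now
gives $\tilde\partial(qx+f_{q-1})=0$ for every $\partial$, whence
$\pi(qx+f_{q-1})=0$. This contradicts the independence of the generators
modulo $G_+^2$ and proves the claim.

From now on modules are graded right modules. Finitely many elements of
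$G$ lie in a subalgebra on finitely many generators. That subalgebra is
noetherian, and $G$ is free over it. Hence a finitely generated submodule
of a free $G$-module is finitely presented over $G$, and so also over $R$.
It follows that a homogeneous $R$-linear map from a finitely generated
$R$-module to a free $G$-module has a finitely generated kernel.

The second step is to resolve the module
\be
M=\{x\in R^r:\ Ex=h^px\}.
\ee
Put $Z_j=\{x\in R^r: Ex\in h^jR^r\}$. Then $Z_0=R^r$, and $Z_{j+1}$ is the
kernel of the map $Z_j\to G^r$ sending $x$ to $h^{-j}Ex$ modulo $h$. By
induction all $Z_j$ are finitely generated. The map $h^{-p}E$ sends $Z_p$
onto $M$, so $M$ is finitely generated too. Moreover $M\cap hR^r=hM$, so
$\bar M=M/hM$ embeds in $G^r$ and is finitely presented. Let $M_1$ be the
kernel of a surjection from a free module $F_0$ of finite rank onto $M$.
Since $h$ is injective on $M$, the module $M_1/hM_1$ is the kernel of
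$F_0/hF_0\to\bar M$. It is therefore finitely generated, and so is $M_1$,
by induction on the weight. Repeating this, we obtain {\em a resolution
$F$ of $M$ by free $R$-modules of finite rank such that $\bar F=F/hF$
resolves $\bar M$}. It may be infinite, because $G$ has odd generators.

The third step removes the effect of these generators. Let
$x_1,\dots,x_b$ be the even and $y_1,\dots,y_a$ the odd generators in a
presentation matrix of $\bar M$. Then $\bar M=N\otimes_{G_1}G$ for a
finitely generated module $N$ over $G_1=K[x]\otimes\Lambda(y)$. Let
$H\subset G$ be the subalgebra on all generators except $y_1,\dots,y_a$,
and consider the exact functor
\be
\Phi(X)=X\otimes_HG .
\ee
The module $\Phi(G)$ is free of rank $2^a$. From $G=G_1\otimes_{K[x]}H$ we
get $\Phi(\bar M)=N\otimes_{K[x]}G$. As $N$ is finitely generated over
$K[x]$, Hilbert's syzygy theorem gives this module a finite free
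resolution. Consequently {\em $\Phi(\bar F)$ is homotopy equivalent to a
bounded complex of free modules of finite rank}. Let $\chi\in\mathbb{Z}$
be the alternating sum of these ranks. We are going to prove that
$t=\chi/2^a$.

To compare traces on complexes we use Hochschild homology. Complexes of
free modules of finite rank form a differential graded (dg) category. In
it $\Hom(X,X')$ is the direct sum, over $w\in\mathbb{Z}$, of the usual
complexes of maps raising the weight by $w$. The Hochschild complex of a
small full subcategory is the direct sum of the products
\be
\Hom(X_q,X_0)\otimes\Hom(X_{q-1},X_q)\otimes\cdots\otimes\Hom(X_0,X_1),
\label{hoch}
\ee
shifted by $q\geq0$, with the standard differential. Its signs involve
homological degrees only, not weights. The homology $\HH_*$ is graded by
the total weight. A chain endomorphism $f$ has a class $[f]\in\HH_0$,
which depends only on its homotopy class, and $[fg]=[gf]$. We need two
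theorems of Keller for dg categories over a field \cite{K1,K2}.

\medskip\noindent
{\em Invariance.} $\HH_*$ is unchanged if one adjoins objects obtained
from the given ones by finitely many shifts, cones and homotopy
equivalences.

\smallskip\noindent
{\em Additivity.} If $0\to\Psi'\to\Psi\to\Psi''\to0$ is a sequence of dg
functors which on each object is exact and degreewise split, then
$\Psi_*=\Psi'_*+\Psi''_*$ on $\HH_*$. In particular isomorphic functors
induce the same map.

\medskip
Let $\cP$ be the category of complexes of free $G$-modules obtained by
these operations from the weight shifts of $G$, cones being taken of
homogeneous maps. Let $\cD$ be obtained in the same way from $G$ and $\bar
F$. We have the inclusion $\iota:\cP\to\cD$ and the functor
$\Phi:\cD\to\cP$, and both preserve weights.

Write $\Phi(X)=X\otimes_G\Omega$ with $\Omega=G\otimes_HG$. This is a
supercommutative algebra. As a right $G$-module it is free on the $2^a$
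products $e_J$ of the odd elements $e_j=y_j\otimes1-1\otimes y_j$. Filter
it by the powers of the ideal generated by the $e_j$. Since
$g\otimes1-1\otimes g$ lies in this ideal, the successive quotients are
sums of bimodules $e_JG$ in which
\be
g\,e_J=(-1)^{|J|\,\wt g}\,e_J\,g .
\ee
The map $x\mapsto(-1)^{|J|\,\wt x}\,x\otimes e_J$ is an isomorphism from
$X$ to $X\otimes_Ge_JG$. It identifies the functor $-\otimes_Ge_JG$ with
the functor that fixes the objects and multiplies a morphism of weight $w$
by $(-1)^{|J|w}$. The latter acts as the identity on Hochschild chains of
even weight. By additivity, $(\iota\Phi)_*$ and $(\Phi\iota)_*$ are both
multiplication by $2^a$ in even weights, so $\iota_*$ is bijective there.
Let $\bar\cA$ be the full subcategory with the two objects $G$ and $\bar
F$. By invariance,
\be
\HH_*(G)\longrightarrow\HH_*(\bar\cA)\quad
\mbox{\em is an isomorphism in even weights.}
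\label{iso}
\ee

The last step lifts (\ref{iso}) from $G$ to $R$. Let $\cA$ be the dg
category with the two objects $R$ and $F$, and form (\ref{hoch}) for $\cA$
and for $R$ with tensor products over $K[h]$. We keep even weights only.
All the morphism complexes are torsion-free, hence flat, over $K[h]$.
Modulo $h$ they become those of $\bar\cA$, because a map from a free
module is specified by the images of a basis. Let $\cQ$ be the quotient of
the Hochschild complex of $\cA$ by that of $R$. As a $K[h]$-module it is
the sum of the terms (\ref{hoch}) in which $F$ occurs, so $h$ is injective
on it. By (\ref{iso}) the complex $\cQ/h\cQ$ is acyclic. Therefore {\em
$h$ acts bijectively on $H_*(\cQ)$}. Consider the exact sequence
\be
H_1(\cQ)\longrightarrow R/[R,R]\stackrel{\kappa}{\longrightarrow}
\HH_0(\cA)\longrightarrow H_0(\cQ).
\label{seq}
\ee
A homogeneous element of $H_1(\cQ)$ is a power of $h$ times an element of
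negative weight, and $R$ has no negative weights. The first map is thus
zero, and $\kappa$ is injective.

The columns of $E$ lie in $M$. Let $\alpha_j:R\to F$ send $1$ to a lift of
the $j$-th column to $F_0$. Let $\beta_j:F\to R$ be the map $F_0\to M$
followed by the $j$-th coordinate. Then $\sum_j\beta_j\alpha_j=\tr E$. On
the other hand $\sum_j\alpha_j\beta_j$ induces $E=h^p$ on $M$, so it is
homotopic to $h^p\,\id_F$. Hence
\be
h^p\,[\id_F]=\kappa[\tr E].
\label{key}
\ee
The image of $[\id_F]$ in $H_0(\cQ)$ is killed by $h^p$ and must vanish.
By (\ref{seq}), $[\id_F]=\kappa[c]$ with $c$ of weight zero, that is,
$c\in K$. Now (\ref{key}) and the injectivity of $\kappa$ give $\tr
E-ch^p\in[R,R]$. Applying $\tau$ and using (\ref{E}), we find $c=t$.

Modulo $h$ we have obtained $[\id_{\bar F}]=t\,[\id_G]$. Apply $\Phi_*$.
By additivity the class of the identity of a bounded free complex is its
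Euler characteristic times $[\id_G]$. The weight zero part of
$\HH_0(\cP)=G/[G,G]$ is $K$, and in it the equation reads
\be
\chi=2^a\,t .
\ee
Thus $t$ is rational. This proves (II), and with it (I).

\medskip
It remains to prove (III). For a complex fermion $c_j$ made of two
Majorana fermions put $z_j=2c_j^\dagger c_j-1$. This is a bilinear with
eigenvalues $\pm1$. Suppose that a representation as in (III) is given.
Being a commutator, $S^3$ has no constant term. An orthogonal change of
the $\gamma$'s, which preserves degrees, brings it to the form
$\frac12\sum_{j=1}^k w_jz_j$ with $0<w_1\leq\dots\leq w_k$. Its
eigenvalues $-s,\dots,s$ have equal multiplicities, and the lowest comes
from just one choice of the $z_j$. The subset sums of the $w_j$ must
therefore give each of $0,1,\dots,2s$ exactly once. By induction
$w_j=2^{j-1}$, so that
\be
2s+1=2^k,\qquad u:=S^3+s=\sum_{j=1}^k2^{j-1}c_j^\dagger c_j .
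\label{bin}
\ee
Expand $S^+=S^1+iS^2$ in products with one factor $1$, $z_j$,
$c_j^\dagger$ or $c_j$ for each $j$, times monomials in the remaining
Majorana fermions. Assign to these four factors the numbers
$\epsilon_j=0,0,1,-1$. Since $[S^3,S^+]=S^+$, every product that occurs
has $\sum_j2^{j-1}\epsilon_j=1$. Now $z_k$ is the sign of $S^3$, and $S^+$
connects $S^3=-\frac12$ to $S^3=\frac12$. Some product therefore has
$\epsilon_k\neq0$. This forces $\epsilon_k=1$ and $\epsilon_j=-1$ for all
$j<k$, whence $d\geq k$.

For the converse we define $S^3$ by (\ref{bin}), as in \cite{MW}, and add
three Majorana fermions $\eta_1,\eta_2,\eta_3$. They will serve to take
square roots in low degree. We look for the raising operator in the form
\be
S^+=\sum_{j=1}^k2^{j-1}\,T_jA_j,\qquad
T_j=c_j^\dagger c_{j-1}\cdots c_1 .
\label{plus}
\ee
Here $A_j$ has the parity of $j$, depends only on $z_{j+1},\dots,z_k$ and
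the $\eta$'s, and satisfies
\be
A_j^\dagger A_j=A_jA_j^\dagger=4^l-L^2,\qquad
l=k-j,\quad L=\sum_{i=1}^l2^{i-1}z_{j+i}.
\label{amp}
\ee
Any such $A_j$ give spin $s$. Indeed, $T_j$ adds one to the binary number
$u$ if its lowest zero is in place $j$, and vanishes otherwise. So
$[S^3,S^+]=S^+$, and $T_i^\dagger T_j=T_iT_j^\dagger=0$ for $i\neq j$. On
the support of $T_j$ one has $u+1=2^{j-1}(2^l+L)$ and
$2^k-u-1=2^{j-1}(2^l-L)$. As $A_j$ commutes with $T_j$ up to a sign, it
follows with $S^-=(S^+)^\dagger$ that
\be
S^-S^+=(u+1)(2^k-u-1),\qquad S^+S^-=u\,(2^k-u).
\ee
These identities give $[S^+,S^-]=2S^3$ and $\mathbf{S}^2=s(s+1)$.

It is enough to find a solution $B$ of (\ref{amp}) with the parity of $l$
and with degree at most $l$. We then take $A_j=B$ for even $k$ and
$A_j=\eta_1B$ for odd $k$. The operator (\ref{plus}) is even, of degree at
most $k$ or $k+1$ respectively, hence at most $d$. For $l=0,1,2$ we take
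$B=1$, $B=\sqrt3\,\eta_1$ and $B=b_{j+1}$, where
\be
b_i=\frac{\sqrt7+\sqrt{15}}{2}\,z_i+\frac{\sqrt7-\sqrt{15}}{2}\,z_{i+1},
\qquad b_i^2=16-(z_i+2z_{i+1})^2 .
\ee
For $l\geq3$ put $q=\lceil l/2\rceil$ and split $L=L_1+L_2$, with the
first $q$ terms in $L_1$. Let $v_1=2^q$ and $v_2=2^l-2^q$, so that
$|L_i|\leq v_i$. Expanding the squares one finds
$4^l-L^2=p_1^2+p_2^2+p_3^2$ for the real functions
\be
p_i=\pm\sqrt{2^l\,(v_i^2-L_i^2)/v_i}\quad(i=1,2),\qquad
p_3=\frac{v_2L_1-v_1L_2}{\sqrt{v_1v_2}} .
\ee
Each square root depends on at most $q$ of the $z$'s and is unchanged when
all of them are reversed. Its multilinear expansion thus has only terms of
even order. If the number of its variables is odd, their full product is
absent. If the number is even, we choose the sign $\pm$ to be one of these
variables, and the full product is absent again. Hence $p_1,p_2,p_3$ have
order at most $q-1$ in the $z$'s, that is, degree at most $2q-2$. Put
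\be
B=p_a\eta_a\quad(l\ \mbox{odd}),\qquad
B=-\tfrac{i}{2}\,\varepsilon_{abc}\,p_a\eta_b\eta_c\quad(l\ \mbox{even}).
\ee
In both cases $B$ is Hermitian, has degree at most $l$, and obeys
$B^2=p_1^2+p_2^2+p_3^2$. For $l=3$ one has $p_2=0$, and
$B=(p_3+ip_1)\eta_1$ serves equally well. Thus a single $\eta$ suffices
for $k\leq4$. This completes the proof of (III).

For $k=1,2$ the construction returns the two bilinear representations.
The next two cases are {\em quartic}. Spin $7/2$ is represented by seven
Majorana fermions through
\be
S^+=c_1^\dagger\eta\,b_2+2\sqrt3\,c_2^\dagger c_1
+4\,c_3^\dagger c_2c_1\eta ,
\ee
and spin $15/2$ by nine through
\be
\begin{split}
S^+={}&c_1^\dagger\eta\,(z_2+2z_3-4z_4+i\sqrt2\,b_2)
+2\,c_2^\dagger c_1b_3\\
&+4\sqrt3\,c_3^\dagger c_2c_1\eta+8\,c_4^\dagger c_3c_2c_1 .
\end{split}
\ee
In both cases the degree and the number of fermions are the least
possible.

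In summary, the least degree of a constraint-free representation with
$2s+1=2^k$ tends to infinity with $k$. It is at most $2\lceil k/2\rceil$,
and for Hermitian representations with a bilinear component it equals this
number. The proof of (II) proceeds by contradiction and gives no numerical
value for $s_0(d,m)$. In particular we have not shown that $2s+1\leq2^d$
when no component is bilinear. In any case, a Majorana description of all
large spins in a fixed degree must contain an unbounded number of
unphysical sectors, and no supply of additional fermions removes them.

\end{document}
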